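# Optimal Stopping of One Dimensional Diffusions in Nearly Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the computational cost of finite horizon optimal stopping for time-homogeneous one dimensional diffusions. If the coefficients and the payoff are piecewise polynomial with $M$ pieces, the value and an $\varepsilon$-optimal stopping rule can be computed in $M\,\mathrm{polylog}(M/\varepsilon)$ bit operations. The coefficients may jump, and nothing is assumed about the stopping region. It follows that, up to logarithms, the cost is $\varepsilon^{-1}$ for measurable coefficients and Lipschitz payoffs, and $\varepsilon^{-1/k}$ for $C^k$ data. These exponents are optimal. For piecewise analytic data the cost is polylogarithmic.

**Keywords.** American Options, Optimal Stopping, Computational Complexity, Stefan Problem

## 1. Introduction

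The price of an American option is the value of an optimal stopping problem, and for a finite maturity this value has to be computed numerically. For one dimensional diffusions, Bayraktar, Dolinsky and Guo [4] constructed recombining trees whose error after $n$ steps is $O(n^{-1/4})$, even for measurable coefficients. On a bounded interval their trinomial tree has about $n^{3/2}$ nodes, so accuracy $\varepsilon$ is guaranteed at cost $\varepsilon^{-6}$. They observed faster convergence in experiments. But even an error of order $1/n$ would leave a cost of $\varepsilon^{-3/2}$, because a tree visits every point of a space-time lattice. In this paper we ask what the problem itself costs.

*Our first result* says that solving the problem is hardly more expensive than reading it. For piecewise polynomial data we give an algorithm whose running time is nearly linear in the number of pieces and polynomial in the number of digits requested. The stopping region may have any number of components, and these may disappear at arbitrary times.

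*Our second result* is the resulting optimal complexity in the usual smoothness classes. In particular, for measurable coefficients and discounted Lipschitz payoffs the exponent $6$ is replaced by $1$, which cannot be improved.

The method uses the classical fact that the time derivative of the value solves a Stefan problem [13]: as the time to maturity grows, the stopping region melts like ice. Three things have to be shown.

First, while a melting front crosses one piece of the data, it is smooth on time scales that are only a polylogarithmic factor shorter than the elapsed time. This must hold however rough the medium behind the front is. Second, the medium behind the front and its whole history can be summarized by polylogarithmically many numbers. Third, the errors made on successive pieces must add up rather than multiply.

**Comparison with other numerical schemes.** For the Black–Scholes put, Lamberton [12] proved that the binomial error is $O((\ln n)^\alpha/n)$, and Ahmad et al. [1] evaluate the binomial tree in $O(n\log^2 n)$ operations. The collocation method of Andersen, Lake and Offengenden [2] is very fast in practice for puts and calls. These works concern one payoff with one exercise boundary and constant coefficients. We know of no earlier optimal complexity bound for general coefficients and payoffs.

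Several ingredients have precedents. Christensen [6] prices American options by semi-infinite linear programming, and [7] studies extensions of the value across the exercise boundary. Our local solver combines these two ideas. Qualitative analyticity and Gevrey regularity of Stefan fronts are due to Friedman [8] and to Kinderlehrer and Nirenberg [10]. We need uniform quantitative bounds, and in proving them we use a point selection argument in the style of [14]. Storing the history of a parabolic problem at the nodes of a contour quadrature is the idea of [15].

Our contributions are the following.

- We solve the stopping problem in nearly linear time, with an explicit nearly optimal stopping region.
- We identify the optimal exponent of the cost for measurable coefficients and for every finite degree of smoothness.
- We bound the high derivatives of the free boundary with only polylogarithmic dependence on the size of the data.

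Section 2 describes the scheme and states Theorems 2.1 and 2.2. They are proved in Sections 3 and 4, respectively.

## 2. Preliminaries and Main Results

### 2.1. The Setup

Let $X$ solve $dX_t=\mu(X_t)dt+\sigma(X_t)dW_t$ in an interval $(x_-,x_+)$, and let $\zeta$ be its exit time. Put
$$a=\sigma^2/2,\qquad \Pi_t=\exp\Big(-\int_0^t r(X_s)ds\Big),\qquad Lf=af''+\mu f'-rf .$$
We want to compute
$$V(T,x)=\sup_{\tau\le T}\mathbb E_x\big[\Pi_{\tau\wedge\zeta}\,g(X_{\tau\wedge\zeta})\big]. \tag{2.1}$$
For $g\ge0$ and constant $r$ this is the problem of [4] with reward $e^{-rt}g(x)$.

**Assumption 2.1.** The payoff $g$ is continuous and the coefficients are measurable. For an integer $\Lambda$ we have $\Lambda^{-1}\le a\le\Lambda$, $|\mu|\le\Lambda$, $0\le r\le\Lambda$, $T\le\Lambda$ and $x_+-x_-\le\Lambda$.

From now on $t$ usually denotes time to maturity. For a bounded *source* $\gamma$ let
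$$v(t,x)=\sup_{\tau\le t}\mathbb E_x\int_0^{\tau\wedge\zeta}\Pi_s\gamma(X_s)\,ds,\qquad w=v_t. \tag{2.2}$$
If $g''$ is bounded, then $V=g+v$ with $\gamma=Lg$.

We use the following standard facts, obtained by penalization [5]. The function $v$ has bounded $v_t$ and $v_{xx}$, and
$$0\le w\le\|\gamma^+\|_\infty,\qquad v_t-Lv=\gamma 1_{\{v>0\}},\qquad \gamma\le0\ \text{ a.e. on }\{v=0\}. \tag{2.3}$$
No continuity of the coefficients is needed, since in one dimension the bound on $w$ gives the bound on $v_{xx}$. The right side of the equation is nonincreasing in $t$, so $w$ is a subsolution of $w_t=Lw$.

Itô's formula for a function $F$ with $aF''=|f|$ gives
$$\mathbb E_x\int_0^{T\wedge\zeta}|f(X_s)|\,ds\le 2\Lambda^3\|f\|_{L^1}. \tag{2.4}$$

For an interval $J$, let $U^Jf$ be the solution of $u_t-Lu=f$ on $J$ with zero initial and boundary values. We omit $J$ when $J=(x_-,x_+)$. Note that $Lf=m^{-1}(\vartheta f')'-rf$ with $\vartheta=\exp\int\mu/a$ and $m=\vartheta/a$. Hence $L$, with Dirichlet conditions, is self-adjoint in $L^2(m)$.

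The letter $C$ denotes absolute constants, which may change from line to line. Costs are counted in bit operations on a random access machine.

### 2.2. The Melting Scheme

**Assumption 2.2.** There is a partition of $[x_-,x_+]$ into $M$ intervals on each of which $a,\mu,r,g$ are polynomials with rational coefficients. Each interval, together with the full lists of coefficients of its polynomials, is described by at most $S$ bits. So are $T$ and $x$.

**Preparing the data.** Let $2^{-p}$ be the desired accuracy.

**Lemma 2.1.** *There is a power of two $N\le(S+\Lambda+p+\log M)^C$, with $N\ge\Lambda^4+S+2p$ and $MN\le2^N$, such that the following can be computed in $MN^C$ operations: a piecewise polynomial $g_1$, a source $\gamma$ with $|\gamma|\le2^{N-1}$, and a partition into at most $MN$ intervals $K$. Each $K$, with its data, is described by at most $N$ bits, and the following hold.*

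1. *For every $\tau\le T$, the expectation in (2.1) differs by at most $2^{-p-2}$ from $g_1(x)$ plus the expectation in (2.2).*
2. *We have $2^{-N}\le|K|\le10^{-4}\Lambda^{-2}$, and $a,\mu,r,\gamma$ are polynomials on $K$. On the complex disc with the same center as $K$ and radius $10|K|$, $a$ stays within $0.1\%$ of its central value, and $|\mu|,|r|\le2\Lambda$.*
3. *Either $\gamma\ge0$ on $K$, or $c:=-\gamma$ stays on this disc within $0.1\%$ of its central value $c_K\ge2^{-N}$.*

*Proof.* Add cubics on short intervals next to the breakpoints of $g$ to obtain $g_1\in C^1$ with $\|g-g_1\|_\infty\le2^{-p-3}$. Let $\gamma=Lg_1$.

On each piece where $\gamma\not\equiv0$, approximate its complex roots within $\delta_1/2$, which takes polynomial time [18]. Set $\gamma=0$ within distance $\delta_1$ of the real parts of these approximations. By (2.4), the first claim holds with $\log(1/\delta_1)$ polynomially bounded.

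Subdivide the rest geometrically, so that $|K|$ is at most the distance from $K$ to the roots divided by $10^5(1+\deg\gamma)$. Factoring $\gamma$ gives the third claim. By Markov's inequality for polynomials, the second claim holds after dividing each interval into $(S\Lambda)^C$ equal parts. Finally choose $N$ large enough. ∎

We may assume that $N$ exceeds any given absolute constant. The intervals on which $\gamma<0$ are called *cells*. Set
$$\theta=2^{-6N},\qquad\kappa=2^{-N^2}.$$

**Local problems.** A local problem consists of an interval $D=(d_1,d_2)$, a *heat* $w_0:D\to[0,2^N]$, and a block of ice near each end of $D$. We describe the left end. The right end is symmetric, and nothing is attached to an end which equals $x_\pm$.

The point $d_1$ lies in a cell $K$. Put
$$x_1=d_1-\theta,\qquad x_1'=d_1-2\theta,\qquad y_1=d_1-3\theta .$$
We are also given $\xi_1\in K$ and $\ell\in[2^{-3N},|K|]$ with $\ell/6\le y_1-\xi_1\le\ell$.

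The local problem is (2.2) on $(\xi_1,\xi_2)$. Its source equals $w_0$ on $D$, equals $-c$ on $(\xi_1,y_1)$ and $(y_2,\xi_2)$, and vanishes elsewhere. Since $Lv\ge0$ on $(\xi_1,y_1)$, the zero set of $v(t,\cdot)$ in $[\xi_1,y_1]$ is an interval $[\xi_1,\beta(t)]$. We call the nonincreasing function $\beta$ the *front*, and we call $\xi_1+\ell/4$ its *mark*.

Section 3.2 computes approximate fronts $\tilde\beta$ on a time grid. The *alarm* is the first grid time, $0$ included, at which an approximate front has reached its mark.

**The algorithm.** We maintain a source $\hat\gamma(t,x)$. In each surviving cell we maintain an interval of *ice* and a *reference interval*. The intervals outside the ice are called *pools*; two adjacent cells are separated by a pool consisting of one point. Initially $\hat\gamma=\gamma^+$, the ice and the reference intervals are the cells, and every pool is started.

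*Starting a pool at time $e$.*

- Obtain $D$ by moving each end of the pool, other than $x_\pm$, into the ice to a multiple of $\theta$ at distance in $[\theta,2\theta)$.
- Move the edges of the ice back to $y_1$ and $y_2$ without changing $\hat\gamma$. We say that this ice is *discarded*.
- Add $\kappa$ to $\hat\gamma$ on $D$.
- Compute approximate fronts for the local problem with $w_0=\partial_tU^D\hat\gamma(e+,\cdot)$. At each end, $\xi$ and $\ell$ are the midpoint and the length of the reference interval.

*Running a pool.* The edges of the ice follow the approximate fronts. When a front passes a point $x$, the source $\hat\gamma$ at $x$ is decreased by $c(x)$.

*Events.* At the earliest pending alarm, stop the two pools adjacent to the cell concerned. If its remaining ice is shorter than $2^{-3N}$, discard that ice and start the merged pool. Otherwise make the remaining ice the new reference interval and start both pools again. Simultaneous alarms are processed one after another.

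The algorithm ends at time $T$. Let $\hat I(t)$ be the ice at time $t$, and let $\hat\tau$ be the minimum of $T$ and the first time $s$ at which $X_s\in\hat I(T-s)$.

**The first main result.**

**Theorem 2.1.** *Under Assumptions 2.1 and 2.2, a deterministic algorithm using at most*
$$M\,(S+\Lambda+p+\log M)^C$$
*operations computes $V(T,x)$ within $2^{-p}$. It also computes the region $\hat I$, which is bounded by polynomial arcs and segments. The expected payoff of $\hat\tau$ is at least $V(T,x)-2^{-p}$.*

### 2.3. Optimal Complexity

Now fix the interval, $T$ and $x$. Suppose that the data are accessed through point values, each digit of which costs one operation. Point values carry no information about measurable coefficients. In that case we access instead the scale function and the distribution function of the speed measure; the trinomial tree of [4] is also built from integrals of this kind.

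**The second main result.**

**Theorem 2.2.** *Under Assumption 2.1, $V(T,x)$ can be computed within $\varepsilon$ at the following costs.*

1. *$O(\varepsilon^{-1}\log^C(1/\varepsilon))$, if $r$ is constant, $\mu,\sigma$ are measurable and $g$ is Lipschitz.*
2. *$O(\varepsilon^{-1/k}\log^C(1/\varepsilon))$, if $a,\mu,r,g$ are $C^k$, $k\ge1$, on each closed interval of a given finite rational partition.*
3. *$O(\log^C(1/\varepsilon))$, if they are analytic on each of these closed intervals.*

*The first two exponents are optimal. Even for Brownian motion, a deterministic algorithm with error $\varepsilon$ on the unit ball of $C^k$ payoffs needs at least a constant times $\varepsilon^{-1/k}$ values of $g$.*

## 3. Proof of Theorem 2.1

Consider a local problem and put $D'=(x_1',x_2')$. The solution of $u_t-Lu=w_0$ on $D'$, with zero initial value and boundary values $h_1,h_2$, satisfies
$$u(t,x_j)=u_j(t)+\sum_l(\mathsf k_{jl}*h_l)(t). \tag{3.1}$$
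Here $\mathsf k_{jl}\ge0$ are discounted exit time densities, and $u_j$ does not depend on $h_1,h_2$. The next two lemmas are proved in Sections 3.3 and 3.2.

**Lemma 3.1.** *After an initial cost of $MN^C$, each start requires $N^C$ operations to compute piecewise polynomials $\tilde u_j,\tilde{\mathsf k}_{jl}$ within $2^{-19N^2}$ of $u_j,\mathsf k_{jl}$ on $[0,T+1]$. At the end, $U\hat\gamma(T,x)$ can be computed within $2^{-N}$ in $MN^C$ operations.*

**Lemma 3.2.** *From these approximations, $N^C$ operations yield a time grid and continuous, strictly monotone, piecewise polynomial approximate fronts, defined up to the alarm or up to $T$. They satisfy $\tilde\beta(0)=y_1$ and*
$$|\tilde\beta-\beta|+|\tilde\beta'-\beta'|\le2^{-5N^2}. \tag{3.2}$$
*Between grid times $\tilde\beta$ moves by at most $\ell/100$. Moreover, $|\beta'|\le2^{CN}$ and $w\le2^{CN}(x-\beta)^+$.*

*Proof of Theorem 2.1.*

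**Step 1: counting.** An event multiplies the reference length of its cell by at most $3/4$. So each cell has at most $8N$ events, and the number $P$ of starts is at most $20MN^2\le2^{2N}$.

After a run of positive duration, an edge of the ice has advanced by at most $\ell/4+\ell/100$ from the end of the reference interval. A pool started with an edge beyond its mark has a run of zero duration. All starts together move an edge by at most $5P\theta\le\ell/100$. Hence no edge advances by more than $\ell/3$, and the condition on $y_1-\xi_1$ holds at every start.

The alarms are kept in a priority queue. By the two lemmas the total cost is $MN^C$, provided that $0\le w_0\le2^N$ at every start.

**Step 2: errors only add up.** Let $\hat w=\partial_tU\hat\gamma$. Let $w^*$ equal, in each pool during each run, the time derivative of the exact solution of its local problem, and let it vanish elsewhere. Before the first start put $w^*=\gamma^+$. We show by induction over the starts that $0\le w_0\le2^N$ and
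$$|z|\le\kappa/2,\qquad\text{where } z=\hat w-w^*. \tag{3.3}$$

Let $q(t,x,y)m(y)$ be the heat kernel of $L$. The spectral theorem and the inequality $\|f\|_\infty^2\le2\|f\|_2\|f'\|_2$ give
$$q\le2^{CN}t^{-1/2},\qquad\|\partial_yq(t,x,\cdot)\|_2\le2^{CN}t^{-3/4}. \tag{3.4}$$
A front contributes $\int q(t-u,x,\beta(u))\,(cm)(\beta(u))\,\beta'(u)\,du$ to $w^*$, the integral being over its run. Its approximation contributes the corresponding term to $\hat w$. By (3.2) and (3.4) the two terms differ by at most $2^{CN}2^{-5N^2/2}$. So the sum $z_1$ of all these differences satisfies $|z_1|\le2^{-2N^2}$.

Between starts, $z-z_1$ solves the homogeneous equation. By the maximum principle, the running supremum of $|z|$ increases by at most $2\cdot2^{-2N^2}$ from one start to the next.

At a start at time $e$, the function $z$ changes only on $D$, where it becomes $\partial_t(U\hat\gamma-U^D\hat\gamma)(e+)$. Now $\partial_t(U\hat\gamma-U^D\hat\gamma)$ solves the homogeneous equation on $(0,e)\times D$, with zero initial value and boundary values $\hat w$. The ends of $D$ have so far been in the exact ice or equal to $x_\pm$, so $\hat w=z$ there. Hence a start does not increase the running supremum of $|z|$.

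It follows that $|z|\le2P\,2^{-2N^2}\le\kappa/2$. On $D$ we have
$$w_0=w^*(e-)+\kappa+z(e-)-z(e+),$$
so $w^*(e-)\le w_0\le w^*(e-)+2\kappa$. Thus $0\le w_0\le2^{N-1}+2P\kappa\le2^N$, which closes the induction.

**Step 3: verification.** By (3.3), $\hat w\ge-\kappa$ everywhere. If $x\in\hat I(t)$, then $x$ was in the ice at all earlier times, and Lemma 3.2 gives $w^*\le\kappa/2$ at those points. Hence $U\hat\gamma\ge-\kappa T$ everywhere, and $|U\hat\gamma|\le\kappa T$ on $\hat I$.

The source $\hat\gamma$ differs from $\gamma1_{\hat I^c}$ only through the additions of $\kappa$ and on the discarded ice. The total length of the latter is at most $10P\theta+MN2^{-3N}$. By (2.4), the function $\bar v=U(\gamma1_{\hat I^c})$ is therefore within $N^C2^{-N}$ of $U\hat\gamma$. So for some $\epsilon\le N^C2^{-N}$ we have $\bar v\ge-\epsilon$ everywhere and $|\bar v|\le\epsilon$ on $\hat I$.

Since $\gamma<0$ on the ice, every $\tau\le T\wedge\zeta$ satisfies
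$$\mathbb E_x\int_0^\tau\Pi_s\gamma(X_s)ds\le\bar v(T,x)-\mathbb E_x[\Pi_\tau\bar v(T-\tau,X_\tau)]\le\bar v(T,x)+\epsilon .$$
For $\tau=\hat\tau\wedge\zeta$ the first inequality is an equality, and the middle term is at least $\bar v(T,x)-\epsilon$. We output the computed value of $g_1(x)+U\hat\gamma(T,x)$, and Lemma 2.1 completes the proof. ∎

### 3.1. Technical estimates for the fronts

Fix a local problem. The statements below hold as long as the fronts have not reached $\xi_1,\xi_2$. Let $\alpha(t)$ be the right front, or $x_+$ if there is none. Put
$$n=N^3,\qquad t_*=\theta^2N^{-8},\qquad Q_R(t,x)=(t-R^2,t]\times(x-R,x+R).$$

**Lemma 3.3.** *Let $R\le10^{-2}\Lambda^{-2}$, and let $\|\cdot\|$ be the supremum norm.*

*(a) If $Lf_k=f_{k+1}$ for $0\le k\le j$ on an interval of length at most $R$ containing $x_0$, then*
$$\|f_0\|+R\|f_0'\|\le C\sum_{k=0}^j(C\Lambda R^2)^k\big(|f_k(x_0)|+R|f_k'(x_0)|\big)+(C\Lambda R^2)^{j+1}\|f_{j+1}\|.$$
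*The same holds on complex discs inside those of Lemma 2.1. On an interval of length $R$ we also have $R\|f'\|\le C\|f\|+C\Lambda R^2\|Lf\|$.*

*(b) If $b\ge2\Lambda h$, then $X$ moves by $b$ within time $h$ with probability at most $2e^{-b^2/(16\Lambda h)}$. It stays in an interval of length $R$ for time $h$ with probability at most $2e^{-h/(C\Lambda R^2)}$.*

*(c) A subsolution $0\le f\le A$ on $(t-R^2,t]\times(y,y+R)$ which vanishes at $x=y$ satisfies $f(t,x)\le N^CA(x-y)/R$.*

*(d) If $f_t=Lf$ in $Q_R(t,x)$, then $|f_t(t,x)|\le N^CR^{-2}\|f\|$. The cylinder may be cut by $x_\pm$ if $f$ vanishes there.*

*Proof.* For (a), integrate $af''=Lf-\mu f'+rf$ twice, absorb the lower order terms and iterate. The last inequality in (a) follows in the same way, starting from a point given by the mean value theorem.

For (b) and (c), note that $X$ started at $x\in(y,y+R)$ leaves this interval through $y+R$ with probability at most $2(x-y)/R$. Its mean exit time is at most $C\Lambda R(x-y)$. This gives (c) and, by the Markov property, the second part of (b). The first part of (b) is the exponential martingale inequality.

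For (d), rescale to $R=1$ and normalize $\vartheta\in[1/2,2]$. Testing the equation with $\chi^2f$ and $\chi^2f_t$, for cutoffs $\chi$, bounds $f_x$ and $f_t$ in $L^2$ on smaller cylinders, with constants polynomial in $\Lambda$. Time derivatives of $f$ are again solutions. So $f_t,f_{tt},f_{tx},f_{ttx}$ are bounded in $L^2$ by $N^C\|f\|$, and these four norms control $\sup|f_t|$. ∎

**Lemma 3.4.**

*(i) We have $\beta(t-h)-\beta(t)\le N^2\sqrt h$.*

*(ii) We have $w\le2^{CN}(x-\beta)^+$ and $|\beta'|\le2^{CN}$. For $t\le t_*$ we have $w\le2^{-N^5}$ on $[\xi_1,x_1]$ and $|\beta'|\le2^{-N^4}$.*

*(iii) For $t>0$ the front is smooth, $w$ is smooth up to the front from the right, and on the front $w=0$ and $c\beta'=-aw_x$.*

*Proof.* On $(\beta,y_1)$ we have $av_{xx}+\mu v_x\ge c$. Therefore
$$v(t,x)\ge c_K(x-\beta(t))^2/(4\Lambda),\qquad \beta(t)\le x\le y_1. \tag{3.5}$$

(i) We may assume $h\le1$. Let $b=\beta(t-h)-\beta(t)$ and suppose that $b>N^2\sqrt h$. On $(t-h,t)\times(\beta(t),\beta(t-h))$, the function $v$ is a subsolution which vanishes initially and is at most $2^Nh$. By Lemma 3.3(b), its value at time $t$ at the midpoint is at most $2^{N+1}he^{-N^4/(64\Lambda)}$. This contradicts (3.5).

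(ii) The bound on $w$ for $t\le t_*$ follows from Lemma 3.3(b), since the heat starts at distance $\theta$ from $x_1$.

Extend $v$ by zero to negative times. The quotient $(v(t)-v(t-h))/h$ is a subsolution to the left of $d_1$. At the point $\beta(t)$ it vanishes at all times up to $t$. Lemma 3.3(c) bounds it by $N^CA(x-\beta(t))/\theta$, where $A=2^N$, or $A=2^{-N^5}$ if $t\le t_*$. Taking $x=\beta(t-h)$ and using (3.5) gives the bounds on $\beta'$.

(iii) In the variable $x-\beta(t)$, the function $w$ solves a parabolic equation with Lipschitz leading coefficient, bounded lower order coefficients and zero boundary values. By the boundary $L^p$ estimates [11, Ch. IV], $w_x$ is Hölder continuous up to the front.

Express $v_x(t,\beta(t-h))$ once as the integral of $w_x$ in time and once as the integral of $v_{xx}$ in space. Letting $h\to0$ gives $c\beta'=-aw_x$. Each application of the Schauder estimates now gains half a time derivative for $\beta'$, as in [16]. ∎

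The next lemma is the main local estimate. The radius $R$ may be much larger than the cell, so the coefficients are merely measurable in most of the cylinder.

**Lemma 3.5.** *There is an absolute constant $C_0$ with the following property. Let $R\le1/N$ and let $\mathbf x$ lie on or to the right of the front. Suppose that $Q_R(\mathbf x)$ lies at positive times and to the left of $\alpha$. Suppose also that on its part to the right of the front*
$$w\le A,\qquad\text{where } A\le N^{-C_0}c_K\min(1,\ell/R).$$
*Then at $\mathbf x$, for $0\le k\le n+1$,*
$$|\partial_t^kw|+R|\partial_t^kw_x|\le N^CA(N^C/R^2)^k.$$
*If $\mathbf x$ is on the front, then also $|\beta^{(k)}|\le(AR/c_K)(N^C/R^2)^k$ for $1\le k\le n$.*

*Proof.* By Lemmas 3.3(c) and 3.4(iii), $|\beta'|\le1/R$ in $Q_{R/2}(\mathbf x)$. Replace $R$ by $R/2$. Rescale space by $R$, time by $R^2$ and $w$ by $A$. Let $\bar n=2n+4$, and put
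$$Y_{2k}=\partial_t^kw,\qquad Y_{2k+1}=\partial_t^kw_x,\qquad\Theta=\max_{1\le i\le\bar n}(|Y_i|/i!)^{1/i}.$$

For a point $\mathbf x'$ let $d(\mathbf x')$ be the largest radius with $Q_d(\mathbf x')\subset Q_1(\mathbf x)$. Choose $\mathbf x_*$ maximizing $d\,\Theta$ on and to the right of the front. Write $\Theta$ for $\Theta(\mathbf x_*)$, and put $\varrho=d(\mathbf x_*)/\bar n$ and $G_i=i!\,\Theta^i$. On $Q_\varrho(\mathbf x_*)$ we have $d\ge(1-1/\bar n)d(\mathbf x_*)$, and hence
$$|Y_i|\le4G_i,\qquad0\le i\le\bar n. \tag{3.6}$$
It suffices to show that $\varrho\Theta\le N^C$. Suppose that $\varrho\Theta$ exceeds a large power of $N$. In particular $\Theta\ge1$. Let $\nu$ be a small negative power of $N$, to be fixed in Step 3.

**Step 1: on the front, $|Y_{2k}|\le\nu G_{2k}$.** Let $\mathrm D$ be differentiation in time along the front. Put $\ell'=\min(1,\ell/R)$ and $\epsilon_0=A/(c_K\ell')\le N^{-C_0}$.

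For each of the four functions $\varphi=-ac_K/c,\ 1/a,\ R\mu/a,\ R^2r/a$, put $\varphi_j=(R\ell')^j\varphi^{(j)}(\beta)$, with derivatives taken in the original variable. Cauchy's estimates give $|\varphi_j|\le Bj!$ with $B=4\Lambda^2$.

The rescaled front has velocity $\ell'b$, where $b=\epsilon_0\varphi_0Y_1$ is formed with the first of the four functions. Moreover,
$$\mathrm D\varphi_j=b\,\varphi_{j+1},\qquad\mathrm DY_i=Y_{i+2}+\ell'b\,\partial_xY_i. \tag{3.7}$$
For even $i$ we have $\partial_xY_i=Y_{i+1}$. For odd $i$, the equation expresses $\partial_xY_i$ as a combination of $Y_{i+1},Y_i,Y_{i-1}$ whose coefficients are the other three $\varphi_0$.

We use the following product rule. If $|\mathrm D^{l'}f|\le G_{i+2l'}$ and $|\mathrm D^{l'}\tilde f|\le G_{j+2l'}$ for all $l'\le l$, then
$$|\mathrm D^l(f\tilde f)|\le(l+1)G_{i+j+2l}. \tag{3.8}$$
It follows from Leibniz' formula and $\binom l{l'}\le\binom{i+j+2l}{i+2l'}$.

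We prove by induction on $\omega=i+2l\le\bar n$ that
$$|\mathrm D^lY_i-Y_{i+2l}|\le\nu G_\omega . \tag{3.9}$$
Assume this for all orders below $\omega$, so that $|\mathrm D^lY_i|\le5G_{i+2l}$ for those orders. Put $\epsilon_1=5\bar nB\epsilon_0$, and take $C_0$ so large that $\bar n\epsilon_1\le1$. A joint induction on $l$, using (3.7) and (3.8), gives
$$|\mathrm D^lb|\le\epsilon_1G_{1+2l}\quad(1+2l<\omega),\qquad|\mathrm D^l\varphi_j|\le BG_{j+2l}\quad(2l\le\omega,\ j\ge0).$$
Hence, for $i+2l=\omega$ and $l\ge1$,
$$|\mathrm D^lY_i-\mathrm D^{l-1}Y_{i+2}|\le|\mathrm D^{l-1}(b\,\partial_xY_i)|\le15\bar n^2B\epsilon_1G_\omega .$$
Summing at most $\bar n$ such differences gives (3.9) when $C_0$ is large. Since $Y_0=0$ on the front, (3.9) with $i=0$ proves the claim.

**Step 2: on $Q_{\varrho/2}(\mathbf x_*)$, $|Y_{2k}|\le2\nu G_{2k}$ for $k\ge1$.** Let $\nu'$ be a much smaller negative power of $N$ than $\nu$.

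At a point within distance $\nu'\varrho$ of the front, apply Lemma 3.3(c) to $(|Y_{2k}|-\nu G_{2k})^+$, extended by zero into the ice. This gives $|Y_{2k}|\le(\nu+N^C\nu')G_{2k}$.

At any other point, the cylinder of radius $\nu'\varrho/2$ misses the front, whose speed is at most one. Lemma 3.3(d) and (3.6) give $|Y_{2k}|\le N^C(\nu'\varrho\Theta)^{-2}G_{2k}$. Both bounds are at most $2\nu G_{2k}$.

**Step 3: odd indices.** Apply the last inequality of Lemma 3.3(a) on the interval of length $C'/\Theta$ to the right of $\mathbf x_*$. For odd $i$ it gives
$$|Y_i(\mathbf x_*)|\le\big(C/C'+CC'\Lambda\bar n\nu\big)G_i .$$
Take $C'$ large and then $\nu$ small. Now $|Y_i(\mathbf x_*)|<G_i$ for all $1\le i\le\bar n$, contradicting the definition of $\Theta$.

Thus $\Theta(\mathbf x)\le N^C$, which is the first assertion. Step 1 is a pointwise argument. Applied at $\mathbf x$ with $\Theta=N^C$, it bounds $\mathrm D^lb$ and gives the second assertion. ∎

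We now verify the hypothesis of Lemma 3.5 at a radius comparable to $\sqrt t$, although $w/c_K$ may be exponentially large in $N$.

**Lemma 3.6.** *Let $t\ge t_*$, $s=\min(t,1)$ and $0\le k\le n+1$. On $[\beta(t),\alpha(t)]$,*
$$|\partial_t^kw|+\sqrt s\,|\partial_t^kw_x|\le2^{CN}(N^C/s)^k. \tag{3.10}$$
*Within distance $\sqrt sN^{-C}$ of $\beta(t)$, the factor $2^{CN}$ can be replaced by $N^Cc_K$. Moreover,*
$$|\beta^{(k)}(t)|\le\min(\ell,\sqrt s)\,(N^C/s)^k,\qquad1\le k\le n. \tag{3.11}$$

*Proof.* Suppose that Lemma 3.5 applies, with radius $R$, at all points within distance $R$ of a front. At any other point the cylinder of radius $RN^{-3}$ contains no ice, by Lemma 3.4(i). There we apply Lemma 3.3(d) on $n+3$ nested cylinders, and then Lemma 3.3(a). So it suffices to treat points near a front.

**Case 1: $\alpha(t)-\beta(t)\le\sqrt sN^{-4}$.** The subsolution $w$ vanishes at the points $\alpha(t)$ and $\beta(t)$ at all earlier times. By Lemma 3.3(b), $w\le2^{-N^5}$ between these points during $[t-s/2,t]$. Take $R=\sqrt{t_*}/4$. All the derivatives in question are then at most $2^{-N^4}$, which is more than we need.

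**Case 2: $\alpha(t)-\beta(t)>\sqrt sN^{-4}$.** Put
$$b=\sqrt sN^{-5},\qquad h=b^2N^{-8},\qquad\ell_1=\min(\ell,b).$$
In time $2h$ the fronts move by at most $b/4$. Fix $t'\in[t-h,t]$ and let $y=\beta(t')$.

Let $\psi$ solve $\psi_t=L\psi$ on $(y,y+b)$, with zero boundary values, starting from $w(t'-h,\cdot)$ at time $t'-h$. By comparison and Lemma 3.3(b),
$$w(t',\cdot)\le\psi(t',\cdot)+2^{-N^3}\quad\text{on }(y,y+b/2). \tag{3.12}$$

We first bound the flux $F=\psi_x(\cdot,y)\ge0$ on average. For $u\in[t'-h,t']$ let
$$f(u,\cdot)=\int_{t'-h}^u\psi-\big(v(u,\cdot)-v(t'-h,\cdot)\big).$$
By (2.3),
$$f_u-Lf=c\,1_{(\beta(u),\beta(t'-h))}\le2c_K1_{(y,y+\ell_1)}.$$
Also $f\le0$ on the parabolic boundary, with equality at $y$. Compare $f$ with the function which vanishes at $y$, solves $a\phi''+\mu\phi'=-2c_K$ on $(y,y+\ell_1)$, and continues as a constant in a $C^1$ fashion. Since $v_x(u,y)=0$, we get
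$$\int_{t'-h}^{t'}F\le N^Cc_K\ell_1. \tag{3.13}$$

Next we turn this into a pointwise bound. By the spectral theorem, $F$ is holomorphic and bounded by $2^{CN}$ on $\{\operatorname{Re}u\ge t'-3h/4\}$. Its Chebyshev expansion on $[t'-h/2,t']$, truncated at degree $N^2$, has error at most $2^{CN}(3/4)^{N^2}\le c_K\ell_1/h$ on the Bernstein ellipse with parameter $3/2$.

A polynomial $\mathsf p$ of degree $j\ge1$ satisfies $|\mathsf p|\le Cj^2\int_{-1}^1|\mathsf p|$ on the disc of radius $j^{-2}$ about $1$, by the inequalities of Nikolskii and Bernstein. So (3.13) gives $|F|\le N^Cc_K\ell_1/h$ on the disc of radius $hN^{-5}$ about $t'$. Hence
$$|F^{(k)}(t')|\le N^C(c_K\ell_1/h)(N^C/h)^k,\qquad k\le N^2 .$$

The spectral theorem also gives $\|\partial_t^k\psi(t',\cdot)\|\le2^{CN}(N^C/h)^k$ for $k\le N^2+1$. Apply Lemma 3.3(a) to $f_k=\partial_t^k\psi(t',\cdot)$, with $x_0=y$, $j=N^2$ and $R=\sqrt hN^{-C'}$ for a large constant $C'$. Together with (3.12) this yields
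$$w(t',\cdot)\le A:=N^Cc_K\ell_1R/h\quad\text{on }[y,y+R],$$
where $C$ does not depend on $C'$.

Since $\ell_1\le N^4\sqrt h$ and $\ell_1\le\ell$, we have
$$A/c_K\le N^{C-C'}\min(1,\ell/R).$$
For large $C'$, Lemma 3.5 therefore applies with radius $R/3$ at all points within distance $R/3$ of $\beta(t)$. As $R=\sqrt sN^{-C}$, its conclusions are the stated bounds. ∎

### 3.2. Proof of Lemma 3.2

The last sentence of the lemma is contained in Lemma 3.4. For the rest, put
$$\delta=2^{-9N^2},\qquad\eta=2^{-17N^2}.$$
Call a quantity *negligible* if it is at most $2^{CN^2-N^3}$. We describe the construction at the left front; it is carried out at both fronts simultaneously.

**The grid.** Let $t_0=t_*$, $s_i=\min(t_i,1)$ and $t_{i+1}=t_i+\Delta_i$, where
$$\Delta_i\approx s_iN^{-C_1},\qquad\rho_i\approx\min(\ell,\sqrt{s_i})N^{-C_2}$$
are rounded down to powers of two. Here $C_2$ is a large constant and $C_1$ is much larger. There are at most $N^C$ time steps. By (3.11) the front moves by at most $\rho_i/10$ in step $i$. In particular it cannot reach $\xi_1$ before the alarm.

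Suppose that for each $j\le i$ we know a multiple $b_j$ of $\delta$ with $|b_j-\beta(t_j)|\le\delta$. We begin with $b_0=y_1$. On $[t_j,t_{j+1}]$ we work in the *zone* $[b_j-\rho_j,x_1]$, whose left end stays in the ice.

Divide the zone into the *first interval* $[b_j-\rho_j,b_j+\rho_0]$ and further intervals of length at most $\sqrt{s_j}N^{-C_2}$. All nodes are multiples of $\delta$, and we add $y_1$ as a node. By Lemma 3.4(i) and the choice of $t_*$, we need only $N^C$ intervals.

**The linear program.** The unknown $H$ is defined on the zones up to time $t_{i+1}$. It is $C^1$ in $x$, and on each rectangle it is a polynomial of degree at most $n$ in each variable. For $t\le t_*$ we set $H=\eta$. The constraints are:

- (L1) $0\le H\le2^{2N}$ and $H_t-LH\ge-c1_{\{x<y_1\}}$ on each rectangle.
- (L2) $H(t_j+,x)\ge H(t_j-,x)$ for $x\ge b_j-\delta$.
- (L3) $H(t,x_j)\ge\tilde u_j(t)+\sum_l(\tilde{\mathsf k}_{jl}*H(\cdot,x_l'))(t)+2^{-18N^2}$ for $t\ge t_*$.

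**Every feasible $H$ dominates $v$.** Let $\mathsf m=\sup(v-H)^+$ over the zones. For $t\le t_*$ we have $v\le H$ by Lemma 3.4(ii).

The function $v$ satisfies (3.1) with $h_l=v(\cdot,x_l')$. The kernels have total mass at most some $\mathsf q<1$ on $[0,T+1]$. So (L3) gives $v-H\le\mathsf q\mathsf m$ at the points $x_j$.

At the left end of each zone $v=0$, and $v-H$ is a subsolution wherever it is positive. Using (L2) and the maximum principle, one time step after another, we get $v-H\le\mathsf q\mathsf m$ on all zones. Hence $\mathsf m=0$.

**Some feasible $H$ is close to $v$.** Consider step $j$ and an interval $I$ of the zone. For the first interval, ignore for the moment a possible split at $y_1$ and take $x_0=\beta(t_j)$. For the other intervals take any $x_0\in I$.

By (3.10), there is $\Xi=N^C/s_j$ such that, to the right of the front,
$$|\partial_t^kv|+|\partial_t^kv_x|\le2^{CN}\Xi^k,\qquad k\le n+1.$$
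The choice of $C_1,C_2$ makes $\Xi\Delta_j$ and $\Lambda\Xi|I|^2$ smaller than any given absolute constant.

Let $Z$ be the solution of $Z_t-LZ=-c1_{\{x<y_1\}}$ on $I$ which is a polynomial of degree $n$ in $t$, and whose Cauchy data at $x_0$ are the Taylor polynomials at $t_j$ of $v(\cdot,x_0)$ and $v_x(\cdot,x_0)$. Its coefficients are found by solving ordinary differential equations, starting from the highest one.

Apply Lemma 3.3(a) to $f_k=\partial_t^k(v-Z)$. The Cauchy data of $f_k$ are at most $2^{CN}\Xi^{n+1}\Delta_j^{n+1-k}$, and $|f_{n+1}|\le2^{CN}\Xi^{n+1}$. Therefore $Z-v$ and $Z_x-v_x$ are negligible on and to the right of the front.

On the first interval, apply Lemma 3.3(a) also to $f_k=\partial_t^{k+1}Z$. Use the sharper form of (3.10) and its consequence $w(t,x_0)\le N^Cc_K\rho_j/\sqrt{s_j}$. For large $C_2$ we obtain $|Z_t|\le c_K/4$. So $c_K/2\le LZ\le2c_K$ in the ice, while the Cauchy data of $Z$ at the front are negligible. Up to negligible errors it follows that
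$$0\le Z(t,x)\le2^{CN}(\beta(t)-x)^2\qquad\text{for }x\le\beta(t). \tag{3.14}$$

On each side of $y_1$, Lemma 3.3(a) extends $\partial_t^kZ(t_j,\cdot)$ holomorphically to the disc of radius $4|I|$ about $x_0$, with bound $2^{CN}\Xi^k$. Truncating the Taylor series in $x$ at degree $n$ changes $Z,Z_t,Z_x,Z_{xx}$ negligibly.

The jumps of $Z$ and $Z_x$ at the nodes are negligible polynomials in $t$. Remove them by cubic Hermite corrections in $x$. By Markov's inequality, and since all intervals have length at least $\delta$, these corrections and their derivatives are negligible too.

Now let $H^*=Z+\varsigma$, where $\varsigma(t)=\eta(2j+3+t)$ in step $j$ and $\varsigma=\eta$ for $t\le t_*$. Then (L1) holds with slack $\eta/2$. So does (L2), by (3.14) and the inequality $2^{CN}\delta^2\le\eta/2$.

For (L3), let $\tau$ be the exit time from $D'$ of $X$ started at $x_j$. Then
$$\varsigma(t)-\sum_l(\mathsf k_{jl}*\varsigma)(t)\ge\eta\,\mathbb E[\tau\wedge t]\ge\eta t_*/2 .$$
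So (L3) holds with slack $\eta t_*/4$. Finally, $H^*\le v+N^C\eta$ to the right of the front.

**Solving the program.** Use the basis of Hermite cubics and polynomials vanishing to second order at the nodes. There are $N^C$ unknowns. The feasible set is convex, lies in a ball of radius $2^{N^C}$, and contains a ball of radius $2^{-N^C}$ about $H^*$.

The constraints say that $N^C$ polynomials in at most two variables are nonnegative on rectangles. This can be decided in polynomial time, with a rational violating point if there is one [3]. Given such a separation oracle and the two balls, the ellipsoid method minimizes a linear functional to accuracy $2^{-N^C}$ in polynomial time [9].

Minimizing $H(t,x)$, we obtain $v(t,x)$ within $2^{-15N^2}$ for any $t\in[t_i,t_{i+1}]$ and $x\in[\beta(t),x_1]$.

**Locating the front.** Let $\beta(t)<x\le b_i+\rho_0$ and $d=x-\beta(t)$. Integrate $av_{xx}=w+c1_{\{x<y_1\}}-\mu v_x+rv$ twice, using $w\le N^Cc_Kd/\sqrt{s_i}$. This gives
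$$\hat d:=\Big(\frac{2a(x)v(t,x)}{c(x)}+((x-y_1)^+)^2\Big)^{1/2}=d(1+\epsilon),\qquad|\epsilon|\le\min(1/10,\,2^{CN}d).$$

Start from $x=b_i+\rho_0$, and replace $x$ by $x-\hat d/2$, suitably rounded, until $\hat d\le2^{-5N^2}$. Each replacement multiplies $d$ by a factor in $[0.4,0.6]$. At the end, the computed value of $x-\hat d$ is within $2^{CN-10N^2}\le\delta/2$ of $\beta(t)$. In particular we obtain $b_{i+1}$, and the construction continues.

Finally, interpolate the computed values of $\beta$ at $N^2+1$ equally spaced times in each step, endpoints included. On $[0,t_*]$ use the constant $y_1$. The Lebesgue constant is at most $2^{N^2}$. So (3.11) and Lemma 3.4(ii) bound the errors in $\beta$ and $\beta'$ by $2^{-7N^2}$. Subtracting $2^{-6N^2}t$ makes the interpolant strictly decreasing and gives (3.2). ∎

### 3.3. Proof of Lemma 3.1

**Contour integrals.** Put $\hat\gamma_\lambda(t)=\int_0^te^{\lambda(t-u)}\hat\gamma(u)\,du$, and let $L_J$ be $L$ with Dirichlet conditions on $J$. The spectral theorem gives
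$$U^J\hat\gamma(t)=\frac1\pi\operatorname{Im}\int_0^{\infty e^{3\pi i/4}}(\lambda-L_J)^{-1}\hat\gamma_\lambda(t)\,d\lambda. \tag{3.15}$$
In the sector $|\arg\lambda-3\pi/4|\le\pi/8$ we have
$$\Big|\int\vartheta|f'|^2+(\lambda+r)m|f|^2\Big|\ge C^{-1}\int\vartheta|f'|^2+|\lambda|m|f|^2. \tag{3.16}$$
This has two consequences for the intervals that occur. First, by interpolation, $(\lambda-L_J)^{-1}$ maps $L^\infty$ to $C^1$ with norm at most $2^{CN}(1+|\lambda|)^{-1/4}$. Second, testing with an exponential weight shows that the effect of a boundary value or of a point source decays like $\exp(-\sqrt{|\lambda|}\,\mathrm{dist}/N^C)$, up to a factor $2^{CN}(1+|\lambda|)^C$.

Consider a start at time $e$, and freeze $\hat\gamma$ after $e$. Then $U^Dw_0(t)=U^D\hat\gamma(e+t)-U^D\hat\gamma(e)$. Let $F_l(t)$ be the inward derivative of this function at $d_l$. Extending the function by zero creates point sources at the $d_l$, so
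$$u_j=\sum_l\Gamma_{jl}*F_l .$$
Here $\Gamma_{jl}(t)$ is $a(d_l)$ times the heat kernel of $D'$ from $x_j$ to $d_l$.

Each of $F_l$, $\Gamma_{jl}$ and $\mathsf k_{jl}$ is an integral along the ray in (3.15). For the last two, the integrand is $e^{\lambda t}$ times the value at $x_j$ of a solution of $Lf=\lambda f$, with a unit point source or a unit boundary value at distance at least $\theta$. In all three cases the integrand is holomorphic in the sector and bounded by $2^{CN}(1+|\lambda|)^{-5/4}$, uniformly in $t$.

Use the trapezoidal rule in $\log|\lambda|$, with step $N^{-3}$ and range $|\log|\lambda||\le CN^2$. For a function holomorphic in a strip, the discretization error is exponentially small in the reciprocal of the step [17, Theorem 5.1]. So the total error is at most $2^{-20N^2}$. The $CN^5$ nodes $\lambda$ are fixed once and for all.

**What is stored.** For each pool and each node we store:

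- the $2\times2$ matrix which maps the boundary values of a solution of $Lf=\lambda f$ on $D$ to its derivatives at the ends;
- three *loads*, namely the end derivatives of $(\lambda-L_D)^{-1}\phi$ for $\phi=\hat\gamma_\lambda(e)$, $\phi=\hat\gamma(e)$ and $\phi=1$.

These data, together with those of the short intervals in $D'\setminus D$, determine all the integrands above. The results are sums of exponentials $e^{\lambda t}$. Each exponential is approximated by Taylor polynomials on intervals of length about $1/|\lambda|$, and by zero once it is negligible. Convolving piecewise polynomials then gives $\tilde u_j$.

**Updates.** While a pool runs, $\hat\gamma$ does not change on its interval $D$. So the first load is advanced in time using
$$\hat\gamma_\lambda(e+t)=e^{\lambda t}\hat\gamma_\lambda(e)+\lambda^{-1}(e^{\lambda t}-1)\hat\gamma(e).$$
Adding $\kappa$ to the source adds $\kappa$ times the third load to the second.

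At a new start, the new $D$ is the union of one or two old ones and boundedly many *elementary intervals*, each contained in one piece of the data. The data of two adjacent intervals are joined by eliminating the value at their common endpoint. The initial pools are assembled in the same way, at total cost $MN^C$.

The data of an elementary interval cost $N^C$ operations. Indeed, by the decay estimate, the solution $f_\lambda$ with boundary values $1$ and $0$ is negligible beyond distance $N^C|\lambda|^{-1/2}$ from its first end. On the remaining part it is computed by Taylor series on $N^C$ subintervals.

By Green's formula, the load of $\phi$ at that end is $\int f_\lambda m\phi$, divided by the value of $\vartheta$ there. For a source created by a front, the first load thus reduces to $\int e^{\lambda(e-u)}\Phi(\tilde\beta(u))\,du$, where $\Phi$ is a piecewise polynomial approximation of a primitive of $cmf_\lambda$. This integral is evaluated piece by piece, and the crossing times of the monotone function $\tilde\beta$ are found by bisection.

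**Rounding.** We work with absolute precision $2^{-N^3}$. For each node $\lambda$, the successive joins are Gaussian elimination in the linear system for the values at all endpoints of elementary intervals. A rounding error in an entry of a Schur complement is equivalent to the same perturbation of that entry in the original system.

The entries are at most $2^{CN^2}$. By (3.16), after the rows are multiplied by $\vartheta$, the system for the interior endpoints is coercive with constant $2^{-CN}$. In the time updates, an error in the first load is multiplied by $|e^{\lambda t}|\le1$, and the remaining dependence between the three loads is triangular. There are at most $2^{CN}$ roundings. Hence all stored numbers have negligible errors.

At time $T$, omit the additions of $\kappa$, which changes $U\hat\gamma$ by at most $P\kappa T$. Join all elementary intervals once more, including the remaining ice and keeping $x$ as an endpoint. Formula (3.15) then gives the required value in $MN^C$ operations. ∎

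## 4. Proof of Theorem 2.2

In this section constants may depend on $\Lambda$, $T$, $x$ and the norms of the data.

**Lemma 4.1.** *The function $t\mapsto V(t,x)$ is Lipschitz on $[T/2,2T]$, with a constant that depends on $g$ only through $\|g\|_\infty$.*

*Proof.* By approximation we may assume that $g$ is smooth. Since $w$ is a nonnegative subsolution and the heat kernel is bounded at positive times, we have $w(t,x)\le C\|w(u,\cdot)\|_{L^1}$ for $u\le t/2$. Averaging over $u$ gives $w(t,x)\le C\|v(t/2,\cdot)\|_{L^1}\le C\|g\|_\infty$. ∎

*Proof of Theorem 2.2.*

**Part 1.** Pass to natural scale, normalized so that the state space is $[0,1]$. The resulting diffusion $Y$ has generator $m^{-1}\partial^2$, with $m$ bounded above and below, and the payoff remains Lipschitz.

Take the image of a uniform grid with mesh $\varepsilon$. Replace $m$ by its average $\tilde m$ on each grid interval, and replace the payoff by its linear interpolant. These data require $O(1/\varepsilon)$ queries.

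The diffusion with speed density $\tilde m$ is $Y$ run on the clock $A_t=\int_0^t(\tilde m/m)(Y_s)ds$. Let $\Psi''=\tilde m-m$ and $\Psi(0)=\Psi'(0)=0$. Then $|\Psi|+|\Psi'|\le C\varepsilon$, and before absorption
$$A_t-t=\Psi(Y_t)-\Psi(Y_0)-\int_0^t\Psi'(Y_s)\,dY_s .$$
So with probability at least $1-\varepsilon$, we have $|A_t-t|\le\eta:=C\varepsilon\sqrt{\log(1/\varepsilon)}$ for all $t\le2T\wedge\zeta$.

On this event, a stopping time bounded by $T-\eta$ on either clock is bounded by $T$ on the other, and the discount factors differ by $O(\eta)$. By Lemma 4.1 the two values differ by $O(\eta)$.

Rounding the data to $O(\log(1/\varepsilon))$ digits does not affect these bounds. The same is true for the starting point, by Lemmas 3.3(c) and 4.1. Now apply Theorem 2.1 with $M=O(1/\varepsilon)$ and $S,p=O(\log(1/\varepsilon))$, and replace $\varepsilon$ by $\varepsilon/\log(1/\varepsilon)$.

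**Parts 2 and 3.** Uniform perturbations of $a,\mu,r,g$ of size $\varepsilon$ change $V$ by $O(\varepsilon)$. Indeed, replacing $L$ by $(\tilde a/a)L$ is a time change. It puts the new value between the old values at the horizons $T(1\pm C\varepsilon)$, so Lemma 4.1 applies. The remaining change of drift alters the law by $O(\varepsilon)$ in total variation, by Girsanov's theorem. The changes in $r$ and $g$ are immediate.

For $C^k$ data, interpolation on $O(\varepsilon^{-1/k})$ intervals with bounded degree has error $O(\varepsilon)$. For analytic data, $O(1)$ intervals and degree $O(\log(1/\varepsilon))$ suffice. We include the endpoints among the nodes to keep $g$ continuous, and add $O(\varepsilon)$ to $r$ to keep it nonnegative. Theorem 2.1 gives the stated costs.

**Lower bound.** Let $X$ be a Brownian motion and $r=0$. Suppose that the algorithm makes $j$ queries when $g=0$. Divide a fixed compact subinterval of $(x_-,x_+)$ into $j+1$ equal parts. One of them has no query in its interior.

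This part supports a nonnegative bump in the unit ball of $C^k$, with height of order $(j+1)^{-k}$. The process reaches the top of the bump before $T\wedge\zeta$ with probability bounded below. The algorithm gives the same answer for the two payoffs, so $(j+1)^{-k}\le C\varepsilon$. The case $k=1$ also covers Part 1. ∎

### 4.1. Some remarks on the proofs

**Remark 4.1.** The dependence on $\Lambda$ in Theorem 2.1 is polynomial. So for bounded coefficients on the whole line and a bounded payoff, we may insert absorbing barriers at distance $O(\log(1/\varepsilon))$ at only polylogarithmic extra cost. Part 3 of Theorem 2.2 applies directly to the CEV, CIR and discontinuous volatility models with absorbing barriers that are studied in [4].

**Remark 4.2.** The exponent $C$ of the logarithmic factors is large. We have not tried to reduce it, and the scheme has not been implemented. The theorems identify the asymptotic cost of the problem; they do not claim an advantage over trees at moderate accuracy.

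**Remark 4.3.** Time homogeneity is essential to the proof, because it makes the stopping region monotone. General time-dependent rewards, which [4] allows, and time-dependent coefficients are not covered. Whether nearly linear time is possible for them remains open.
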